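\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[a4paper, total={5.5in, 9in}]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\id}{\operatorname{id}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\sym}{\operatorname{Sym}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\core}{\operatorname{core}}
\newcommand{\GG}{\mathcal{G}}

\begin{document}

\title{A direct construction of the solutions of the Yang-Baxter equation with a given permutation skew left brace}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bachiller described, for each skew left brace $B$, all the non-degenerate set-theoretic solutions of the Yang-Baxter equation whose permutation group is isomorphic to $B$, and determined when two of them are isomorphic. We give a short and self-contained proof of both results, for sets of any cardinality. It uses neither the structure group, nor the derived group, nor the bijective $1$-cocycle between them. The brace structure is obtained on the permutation group itself, from the fact that two commuting transitive groups of permutations are regular.
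\end{abstract}

\section{Introduction}

The Yang-Baxter equation arose in mathematical physics and became one of the sources of the theory of quantum groups. Its linear solutions are far from being classified, and Drinfeld \cite{Drinfeld} suggested looking at those that permute a basis. These are the set-theoretic solutions: bijections $r$ of $X\times X$, for a non-empty set $X$, that satisfy on $X^3$ the braid relation
$$
r_1r_2r_1=r_2r_1r_2,\qquad\text{where } r_1=r\times\id,\quad r_2=\id\times r.
$$

Group theory entered the subject with the papers \cite{ESS,GVdB} on non-degenerate involutive solutions. Rump \cite{Rump07} recognized that the groups attached to such a solution carry a second operation, which makes them left braces. Bachiller, Ced\'o and Jespers \cite{BCJ} then reversed the process, building from a left brace all the involutive solutions that have it as permutation group.

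The theory without involutivity is due to Soloviev \cite{Soloviev} and to Lu, Yan and Zhu \cite{LYZ}, and Guarnieri and Vendramin \cite{GV} introduced skew left braces to express it. In this generality, Bachiller \cite[Theorems~3.19 and 3.20]{Bachiller} proved that the non-degenerate solutions whose permutation group $\GG(X,r)$ is a given skew left brace $B$ are certain unions of coset spaces of $(B,\star)\rtimes(B,\cdot)$, and he solved the isomorphism problem for them. His proof rests on \cite[Theorem~2.7]{Soloviev}, which is the end of a long argument. One constructs the derived solution, the derived group $A(X,r)$ and a $1$-cocycle from the structure group $G(X,r)$ to $A(X,r)$. One inverts this cocycle by induction on reduced words, checking that the inverse respects the defining relations. Finally, one shows that everything descends to the quotient $\GG(X,r)$.

The purpose of this paper is to prove Bachiller's two theorems from the definitions, with none of these steps. Let $f_x(y)$ and $h_x(y)$ be the first components of $r(x,y)$ and of $r^{-1}(x,y)$, so that $\GG(X,r)$ is generated by the pairs $\eta(x)=(f_x,h_x)$. On the elements $a=(f_a,h_a)$ of this group, consider the maps
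$$
L_x(a)=a\cdot\eta(h_a^{-1}(x)),\qquad R_y(a)=a\cdot\eta(f_a^{-1}(y)).
$$
The equality $L_xR_y=R_yL_x$ is just the quadratic relation satisfied by the generators. The two families therefore generate commuting transitive groups. These are the left and right regular representations of a new group law, which is the star operation of the brace. After this, the classification is a matter of decomposing a set into orbits.

To our knowledge this commutation argument is new, but several ingredients are not. The closest earlier idea is that of Ballester-Bolinches, Esteban-Romero, Fuster-Corral and Meng \cite{BEFM}, who read the sum of the permutation brace of an involutive solution from its Cayley graph; in that case $L_x=R_x$. Militaru \cite[Theorem~3.4]{Militaru} also defines the brace directly, when the generators already form a subgroup. Lemma~\ref{three} is Rump's description of solutions as $q$-cycle sets \cite{Rump19}, and Lemma~\ref{diagonal} is known \cite{Rump05,Rump19,JP}; we include short proofs of both. Proposition~\ref{crossed} is Soloviev's theorem, in the form given to it in \cite{Bachiller}. The passage from it to cosets is the one used in \cite{BCJ,Bachiller}, and earlier by Joyce \cite{Joyce} for quandles.

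Section~\ref{secBraces} contains the few facts about skew left braces that are needed. The brace structure of $\GG(X,r)$ is constructed in Section~\ref{secPerm}, and the two theorems are proved in Section~\ref{secConst}. In Section~\ref{secSpecial} we read off the square-free, involutive and rack cases. Apart from elementary group theory, no outside result is used in the proofs.

\section{Skew left braces: basic notions}\label{secBraces}

\begin{definition}[\cite{GV}]
A \emph{skew left brace} is a set $B$ with two group operations $\star$ and $\cdot$ such that
$$
a(b\star c)=ab\star a^\star\star ac\qquad\text{for all } a,b,c\in B.
$$
Here $ab$ stands for $a\cdot b$, products are evaluated before $\star$, and $a^\star$ and $a^{-1}$ are the inverses of $a$ for $\star$ and for $\cdot$.
\end{definition}

Put $\lambda_a(b)=a^\star\star ab$. The axiom says exactly that every $\lambda_a$ is an endomorphism of $(B,\star)$. In particular $\lambda_a$ fixes the identity of $(B,\star)$, so the two groups have the same identity $1$. Moreover $\lambda_1=\id$ and
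$$
\lambda_a\lambda_b(c)=\lambda_a(b)^\star\star\lambda_a(bc)=(ab)^\star\star abc=\lambda_{ab}(c).
$$
Thus $\lambda\colon(B,\cdot)\to\aut(B,\star)$ is a morphism of groups, and
$$
ab=a\star\lambda_a(b),\qquad a\star b=a\,\lambda_a^{-1}(b).
$$

Throughout the paper, $G$ is the semidirect product $(B,\star)\rtimes(B,\cdot)$, with multiplication $(a,b)(c,d)=(a\star\lambda_b(c),bd)$. It acts by conjugation on its normal subgroup $(B,\star)$, and we denote this action by $\Theta$:
$$
\Theta_{(a,b)}(c)=a\star\lambda_b(c)\star a^\star .
$$
Both $a\mapsto(1,a)$ and $a\mapsto(a,a)$ are morphisms from $(B,\cdot)$ to $G$. Their images generate $G$, since $(a,b)=(a,a)(1,a^{-1}b)$, and they act on $B$ by
\begin{equation}\label{theta}
\Theta_{(1,a)}(c)=\lambda_a(c),\qquad \Theta_{(a,a)}(c)=ac\star a^\star .
\end{equation}

We shall use two remarks about generators.

\begin{lemma}\label{generators}
\begin{enumerate}[(i)]
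\item Let $\theta\colon H\to H'$ be a map between groups with $\theta(1)=1$. If $\theta(bc)=\theta(b)\theta(c)$ for all $b\in H$ and all $c$ in a generating set of $H$, then $\theta$ is a morphism.
\item A $\lambda$-invariant subset $Y$ of a skew left brace $B$ generates $(B,\star)$ if and only if it generates $(B,\cdot)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The elements $c$ for which the equality holds for all $b$ form a subgroup.

(ii) We have $aY=a\star\lambda_a(Y)=a\star Y$ for all $a\in B$. So the two groups have the same Cayley graph with respect to $Y$, and $Y$ generates exactly when this graph is connected.
\end{proof}

\section{Non-degenerate solutions}

\subsection{The permutation group as a skew left brace}\label{secPerm}

By a \emph{solution} we mean a set-theoretic solution $(X,r)$ as in the introduction. We write $r(x,y)=(f_x(y),g_y(x))$, and call the solution \emph{non-degenerate} if all the maps $f_x$ and $g_y$ are bijective. An \emph{isomorphism} from $(X,r)$ to $(X',r')$ is a bijection $F\colon X\to X'$ with $(F\times F)r=r'(F\times F)$.

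It is convenient to replace $g$ by another family of maps. Let $r\colon X^2\to X^2$ be any map for which all the $f_x$ are bijective. Then
$$
r(x,f_x^{-1}(u))=(u,\tilde g_u(x)),\qquad\text{where }\tilde g_u(x)=g_{f_x^{-1}(u)}(x).
$$
Hence $r$ is bijective if and only if all the $\tilde g_u$ are. In that case we put $h_u=\tilde g_u^{-1}$, and obtain
\begin{equation}\label{fh}
r(x,y)=(u,v)\iff u=f_x(y)\ \text{ and }\ x=h_u(v).
\end{equation}
Conversely, any two families of permutations $f_x,h_x$ of $X$ define a bijection $r$ by \eqref{fh}. Note that $h_u(v)$ is the first component of $r^{-1}(u,v)$, so passing to $r^{-1}$ interchanges $f$ and $h$.

We have just seen that, for bijective $r$, bijectivity of the first component maps passes from $r$ to $r^{-1}$. Exchanging the two factors of $X^2$ gives the same for the second component maps. Thus the inverse of a non-degenerate solution is a non-degenerate solution.

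\begin{lemma}\label{three}
Let $r$ be defined by \eqref{fh} from two families of permutations. Then $(X,r)$ is a solution if and only if, whenever $r(x,y)=(u,v)$,
\begin{equation}\label{rel}
f_xf_y=f_uf_v,\qquad f_xh_y=h_uf_v,\qquad h_xh_y=h_uh_v .
\end{equation}
\end{lemma}
\begin{proof}
Let $p\colon X^3\to X$ be the first projection, so that $pr_2=p$. The maps $p$, $pr_1^{-1}$ and $pr_1^{-1}r_2^{-1}$ send $(x,y,z)$ to $x$, $h_x(y)$ and $h_xh_y(z)$, and these three values determine $(x,y,z)$. So the braid relation holds if and only if it holds after applying each of these three maps, that is, if and only if
$$
pr_1r_2r_1=pr_1r_2,\qquad pr_1=pr_1^{-1}r_2r_1r_2,\qquad pr_1^{-1}r_2^{-1}r_1r_2r_1=p .
$$
Moving invertible factors across, these equalities become
$$
pr_1r_2=pr_1r_2\,r_1,\qquad pr_1r_2^{-1}=pr_1^{-1}r_2\,r_1,\qquad pr_1^{-1}r_2^{-1}=pr_1^{-1}r_2^{-1}\,r_1 .
$$
Since $r_1(x,y,z)=(u,v,z)$, evaluating them at $(x,y,z)$ gives the three identities \eqref{rel} at $z$.
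\end{proof}

\begin{lemma}\label{diagonal}
If $(X,r)$ is a non-degenerate solution, then $x\mapsto h_x^{-1}(x)$ and $x\mapsto f_x^{-1}(x)$ are permutations of $X$.
\end{lemma}
\begin{proof}
The last coordinate of the braid relation at $(z,x,y)$ shows that $g_yg_x=g_vg_u$ whenever $r(x,y)=(u,v)$. We claim that
$$
h_x(w)=x\iff g_w(x)=w .
$$
If $h_x(w)=x$, then $r(x,y)=(x,w)$ for $y=f_x^{-1}(x)$. So $g_yg_x=g_wg_x$, and $g_w(x)=g_y(x)=w$. If $g_w(x)=w$, then $r(x,w)=(u,w)$ for some $u$. So $h_xh_w=h_uh_w$, and $h_x(w)=h_u(w)=x$.

By the claim, $x\mapsto h_x^{-1}(x)$ has inverse $w\mapsto g_w^{-1}(w)$. For the other map, apply this to $r^{-1}$.
\end{proof}

\begin{definition}
The \emph{permutation group} of a non-degenerate solution $(X,r)$ is the subgroup $\GG(X,r)$ of $\sym_X\times\sym_X$ generated by the pairs
$$
\eta(x)=(f_x,h_x)=(f_x,\tilde g_x^{-1}),\qquad x\in X.
$$
We write its elements as $a=(f_a,h_a)$, so that $f_{\eta(x)}=f_x$ and $h_{\eta(x)}=h_x$.
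\end{definition}

This is the definition used in \cite{Bachiller}. By \eqref{fh} we have $r(x,f_x^{-1}(y))=(y,h_y^{-1}(x))$, so the first and last identities of \eqref{rel} say that
\begin{equation}\label{square}
\eta(x)\,\eta(f_x^{-1}(y))=\eta(y)\,\eta(h_y^{-1}(x))\qquad\text{for all }x,y\in X.
\end{equation}
The next result is the heart of the paper.

\begin{theorem}\label{brace}
Let $(X,r)$ be a non-degenerate solution. There is a unique operation $\star$ that makes the group $\GG=\GG(X,r)$ a skew left brace with
\begin{equation}\label{char}
\lambda_{\eta(x)}(\eta(y))=\eta(f_x(y))\qquad\text{for all }x,y\in X.
\end{equation}
Moreover, $\eta(X)$ generates $(\GG,\star)$, and for all $a\in\GG$ and $x\in X$,
\begin{equation}\label{equiv}
\eta(f_a(x))=\lambda_a(\eta(x)),\qquad \eta(h_a(x))=a\eta(x)\star a^\star .
\end{equation}
\end{theorem}
\begin{proof}
For $x,y\in X$, define maps $L_x,R_y\colon\GG\to\GG$ by
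$$
L_x(a)=a\,\eta(h_a^{-1}(x)),\qquad R_y(a)=a\,\eta(f_a^{-1}(y)).
$$

\emph{They are bijective.} We have $R_y(a)=b$ if and only if $a=b\,\eta(z)^{-1}$ for some $z\in X$ with $f_b(f_z^{-1}(z))=y$. By Lemma~\ref{diagonal} there is exactly one such $z$. The same argument, with $h$ in place of $f$, applies to $L_x$.

\emph{They commute.} With $x'=h_a^{-1}(x)$ and $y'=f_a^{-1}(y)$, relation \eqref{square} gives
$$
R_yL_x(a)=a\,\eta(x')\,\eta(f_{x'}^{-1}(y'))=a\,\eta(y')\,\eta(h_{y'}^{-1}(x'))=L_xR_y(a).
$$

\emph{The operation $\star$.} The groups $\mathcal L=\langle L_x:x\in X\rangle$ and $\mathcal R=\langle R_y:y\in X\rangle$ are transitive on $\GG$, because $a\eta(z)=L_{h_a(z)}(a)=R_{f_a(z)}(a)$ and $\eta(X)$ generates $\GG$. An element of $\mathcal L$ that fixes $1$ commutes with $\mathcal R$, so it fixes every point. Hence $\ell\mapsto\ell(1)$ is a bijection from $\mathcal L$ to $\GG$. Let $\star$ be the group law of $\mathcal L$, transported to $\GG$ by this bijection; that is, $\ell(1)\star b=\ell(b)$. Its identity is $1$, and it is generated by the elements $L_x(1)=\eta(x)$. Since $\ell(R_y(1))=R_y(\ell(1))$, we have
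\begin{equation}\label{LR}
\eta(x)\star a=L_x(a),\qquad a\star\eta(y)=R_y(a).
\end{equation}

\emph{The brace axiom.} By the definition of $R_y$, we have $a\,R_y(b)=R_{f_a(y)}(ab)$. In terms of $\lambda_a(b)=a^\star\star ab$, this reads
$$
\lambda_a(b\star\eta(y))=\lambda_a(b)\star\eta(f_a(y)).
$$
Taking $b=1$ gives the first formula of \eqref{equiv}, and with it \eqref{char}. Lemma~\ref{generators}(i) now shows that $\lambda_a$ is an endomorphism of $(\GG,\star)$, so $\GG$ is a skew left brace. The second formula of \eqref{equiv} follows from $\eta(h_a(x))\star a=L_{h_a(x)}(a)=a\eta(x)$.

\emph{Uniqueness.} Let $\star'$ be another such operation, with maps $\lambda'_a$. The equality $\lambda'_a\eta=\eta f_a$ holds for the generators $a=\eta(x)$, hence for all $a\in\GG$. So $a\star'\eta(y)=a\,(\lambda'_a)^{-1}(\eta(y))=R_y(a)=a\star\eta(y)$. By Lemma~\ref{generators}(i), the identity map is a morphism from $(\GG,\star)$ to $(\GG,\star')$.
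\end{proof}

\begin{remark}
In \cite{Bachiller}, the star operation is first defined on the structure group
$$
G(X,r)=\langle X\mid xy=f_x(y)g_y(x)\rangle,
$$
in such a way that $\lambda_x(y)=f_x(y)$ on generators, and is then passed to the quotient $\GG(X,r)$. It therefore satisfies \eqref{char}, so it is the operation of Theorem~\ref{brace}.

The proof above uses only that the group acts on $X$ through $f$ and $h$, and that it is generated by elements $\eta(x)$ which act as $f_x$ and $h_x$ and satisfy \eqref{square}. So it applies equally to $G(X,r)$, and also gives a short construction of the brace structure found in \cite{LYZ,Soloviev}. We shall not need this.
\end{remark}

\subsection{Constructing all the solutions with a given permutation group}\label{secConst}

Fix a skew left brace $B$, and let $G$ and $\Theta$ be as in Section~\ref{secBraces}. Comparing \eqref{theta} with \eqref{equiv} suggests the following variant of the crossed $G$-sets of Freyd and Yetter \cite{FY}.

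\begin{definition}
Let $X$ be a non-empty $G$-set, and write $f_a(x)=(1,a)x$ and $h_a(x)=(a,a)x$ for $a\in B$. Given a map $\eta\colon X\to B$, we call the pair $(X,\eta)$ \emph{admissible} if
\begin{enumerate}[(a)]
\item $\eta(tx)=\Theta_t(\eta(x))$ for all $t\in G$ and $x\in X$;
\item $\eta(X)$ generates $(B,\star)$;
\item $f_a=h_a=\id$ only for $a=1$.
\end{enumerate}
Its \emph{associated map} $r$ is defined by \eqref{fh}, with $f_x=f_{\eta(x)}$ and $h_x=h_{\eta(x)}$.
\end{definition}

Since the elements $(1,a)$ and $(a,a)$ generate $G$, condition (a) is equivalent to \eqref{equiv}.

\begin{proposition}\label{crossed}
\begin{enumerate}[(i)]
\item If $(X,\eta)$ is admissible, then its associated map $r$ is a non-degenerate solution, and $a\mapsto(f_a,h_a)$ is an isomorphism of skew left braces from $B$ to $\GG(X,r)$.
\item Every non-degenerate solution $(X,r)$ with $\GG(X,r)\cong B$ as skew left braces is associated to an admissible pair.
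\end{enumerate}
\end{proposition}
\begin{proof}
(i) Let $r(x,y)=(u,v)$, and let $a,b,c,d$ be the images of $x,y,u,v$ under $\eta$. By \eqref{fh} and \eqref{equiv}, we have $c=\lambda_a(b)$ and $a=cd\star c^\star$. Therefore
$$
ab=a\star c=cd,\qquad (1,a)(b,b)=(c,cd)=(c,c)(1,d).
$$
Letting these elements act on $X$ gives \eqref{rel}. So $(X,r)$ is a solution, by Lemma~\ref{three}.

To see that $g_y$ is bijective, fix $y,v\in X$, and put $b=\eta(y)$ and $d=\eta(v)$. By \eqref{fh}, the solutions of $g_y(x)=v$ are the elements $x=h_c(v)$ with $c\in B$ such that $c=\lambda_{\eta(x)}(b)$. For arbitrary $c\in B$, the element $a=\eta(h_c(v))$ equals $cd\star c^\star=c(d\star c^{-1})$. Hence
$$
c=\lambda_a(b)\iff cd=ab\iff d=(d\star c^{-1})b\iff c^{-1}=d^\star\star db^{-1}.
$$
Exactly one $c$ satisfies this condition, so $g_y$ is bijective.

By (b) and Lemma~\ref{generators}(ii), $\eta(X)$ generates $(B,\cdot)$. Together with (c), this shows that $a\mapsto(f_a,h_a)$ is an isomorphism of groups from $(B,\cdot)$ onto $\GG(X,r)$. It sends $\eta(x)$ to $(f_x,h_x)$, and \eqref{char} holds in $B$. So it preserves $\star$, by the uniqueness in Theorem~\ref{brace}.

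(ii) Identify $B$ with $\GG(X,r)$, let $\eta(x)=(f_x,h_x)$, and put $\phi_a=h_af_a^{-1}$ for $a\in B$. If $r(x,y)=(u,v)$, then \eqref{rel} gives
$$
f_x\,\phi_{\eta(y)}\,f_x^{-1}=(f_xh_y)(f_xf_y)^{-1}=(h_uf_v)(f_uf_v)^{-1}=\phi_{\eta(u)} .
$$
Here $u=f_x(y)$. As $\eta(X)$ generates $(B,\cdot)$, it follows that
\begin{equation}\label{conj}
f_b\,\phi_{\eta(y)}\,f_b^{-1}=\phi_{\eta(f_b(y))}=\phi_{\lambda_b(\eta(y))}\qquad\text{for all }b\in B,\ y\in X.
\end{equation}
With $z=f_a^{-1}(y)$, we get from \eqref{LR} and \eqref{conj} that
$$
\phi_{a\star\eta(y)}=\phi_{a\eta(z)}=h_a\,\phi_{\eta(z)}\,f_a^{-1}=\phi_a\,f_a\phi_{\eta(z)}f_a^{-1}=\phi_a\phi_{\eta(y)} .
$$
By Lemma~\ref{generators}(i), $\phi$ is a morphism from $(B,\star)$ to $\sym_X$. So \eqref{conj} extends from generators to $f_b\phi_af_b^{-1}=\phi_{\lambda_b(a)}$ for all $a,b\in B$. This means that $(a,b)x=\phi_af_b(x)$ is an action of $G$ on $X$. In it, $(1,a)$ acts as $f_a$ and $(a,a)$ acts as $h_a$. Conditions (a) and (b) are part of Theorem~\ref{brace}, condition (c) holds because $a=(f_a,h_a)$, and the associated map is $r$.
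\end{proof}

It remains to split an admissible pair into orbits. Choose a representative $a_i$ in each orbit $i$ of the action $\Theta$ on $B$, and let $\St(a_i)\le G$ be its stabilizer. A \emph{coset datum} for $B$ consists of
\begin{itemize}
\item a non-empty set $I$ of $\Theta$-orbits whose union generates $(B,\star)$, and
\item for each $i\in I$, a non-empty family $(K_{i,j})_{j\in J_i}$ of subgroups of $\St(a_i)$,
\end{itemize}
subject to the condition
\begin{equation}\label{core}
\Big\{a\in B:\ (1,a),(a,a)\in\bigcap_{i\in I}\bigcap_{j\in J_i}\core_G(K_{i,j})\Big\}=\{1\},
\end{equation}
where $\core_G(K)=\bigcap_{t\in G}tKt^{-1}$.

\begin{theorem}[{\cite[Theorem~3.19]{Bachiller}}]\label{main}
Given a coset datum for $B$, let
$$
X=\bigsqcup_{i\in I}\bigsqcup_{j\in J_i}G/K_{i,j},
$$
and define, for $s,t\in G$,
$$
r(sK_{i,j},\,tK_{k,l})=\big((1,a)\,tK_{k,l},\ (c,c)^{-1}sK_{i,j}\big),
$$
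where $a=\Theta_s(a_i)$ and $c=\Theta_{(1,a)}\Theta_t(a_k)$. Then $(X,r)$ is a non-degenerate solution, and $\GG(X,r)\cong B$ as skew left braces.

Conversely, every non-degenerate solution whose permutation group is isomorphic to $B$ as a skew left brace is isomorphic to a solution of this form.
\end{theorem}
\begin{proof}
Let $G$ act on $X$ by left multiplication, and put $\eta(tK_{i,j})=\Theta_t(a_i)$. This is well defined because $K_{i,j}\le\St(a_i)$, and it satisfies (a). The image of $\eta$ is the union of the orbits in $I$, which gives (b). The kernel of the action is the intersection of the cores, so (c) is \eqref{core}. Thus $(X,\eta)$ is admissible. Its associated map is $r$, and Proposition~\ref{crossed}(i) applies.

For the converse, by Proposition~\ref{crossed}(ii) we may start from an admissible pair $(Z,\eta)$. Let $I$ be the set of $\Theta$-orbits contained in $\eta(Z)$, and for $i\in I$ let $J_i$ be the set of $G$-orbits of $Z$ that $\eta$ maps onto $i$. In each $j\in J_i$ choose a point $z_{i,j}$ with $\eta(z_{i,j})=a_i$, and let $K_{i,j}\le\St(a_i)$ be its stabilizer. Then $tK_{i,j}\mapsto tz_{i,j}$ is an isomorphism of $G$-sets from $X$ to $Z$, compatible with the maps to $B$. By (b) and (c) we have a coset datum, and this bijection is an isomorphism of the associated solutions.
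\end{proof}

The same description settles the isomorphism problem. An automorphism $\psi$ of the skew left brace $B$ induces the automorphism $\hat\psi=\psi\times\psi$ of $G$, and $\psi\Theta_t=\Theta_{\hat\psi(t)}\psi$ for all $t\in G$.

\begin{theorem}[{\cite[Theorem~3.20]{Bachiller}}]\label{isom}
Let $(X,r)$ and $(X',r')$ be the solutions given by two coset data $(I,(K_{i,j})_{j\in J_i})$ and $(I',(K'_{i',j'})_{j'\in J'_{i'}})$ for $B$. They are isomorphic if and only if there are an automorphism $\psi$ of the skew left brace $B$, bijections $\alpha\colon I\to I'$ and $\beta_i\colon J_i\to J'_{\alpha(i)}$, and elements $t_{i,j}\in G$ such that, for all $i\in I$ and $j\in J_i$,
\begin{equation}\label{isodata}
\psi(a_i)=\Theta_{t_{i,j}}(a_{\alpha(i)}),\qquad \hat\psi(K_{i,j})=t_{i,j}\,K'_{\alpha(i),\beta_i(j)}\,t_{i,j}^{-1}.
\end{equation}
\end{theorem}
\begin{proof}
Let $(X,\eta)$ and $(X',\eta')$ be the two admissible pairs. We first show that a bijection $F\colon X\to X'$ is an isomorphism of solutions if and only if, for some automorphism $\psi$ of $B$,
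\begin{equation}\label{semi}
\eta'F=\psi\eta\qquad\text{and}\qquad F(tx)=\hat\psi(t)F(x)\quad\text{for all }t\in G,\ x\in X.
\end{equation}
By \eqref{fh}, $F$ is an isomorphism exactly when $Ff_xF^{-1}=f'_{F(x)}$ and $Fh_xF^{-1}=h'_{F(x)}$ for all $x$, and these equalities follow from \eqref{semi}. Conversely, if they hold, then conjugation by $F$ is a group isomorphism $\GG(X,r)\to\GG(X',r')$ that sends $(f_x,h_x)$ to $(f'_{F(x)},h'_{F(x)})$. It preserves $\star$, by the uniqueness in Theorem~\ref{brace}. Through Proposition~\ref{crossed}(i) it becomes an automorphism $\psi$ of $B$ with $\psi\eta=\eta'F$, $Ff_aF^{-1}=f'_{\psi(a)}$ and $Fh_aF^{-1}=h'_{\psi(a)}$. The elements $(1,a)$ and $(a,a)$ generate $G$, so \eqref{semi} holds.

Suppose now that $F$ satisfies \eqref{semi}. It maps orbits onto orbits, so writing $F(K_{i,j})=t_{i,j}K'_{i',j'}$ defines a bijection $(i,j)\mapsto(i',j')$. Applying $\eta'$ gives $\psi(a_i)=\Theta_{t_{i,j}}(a_{i'})$, and comparing stabilizers gives $\hat\psi(K_{i,j})=t_{i,j}K'_{i',j'}t_{i,j}^{-1}$. In particular $i'$ is the orbit $\psi(i)$, so $i$ and $i'$ determine each other. The bijection therefore has the form $(i,j)\mapsto(\alpha(i),\beta_i(j))$, and \eqref{isodata} holds.

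Conversely, given \eqref{isodata}, put $F(tK_{i,j})=\hat\psi(t)\,t_{i,j}K'_{\alpha(i),\beta_i(j)}$. The second equality of \eqref{isodata} makes $F$ a well-defined bijection, and the first gives $\eta'F=\psi\eta$. So $F$ satisfies \eqref{semi}.
\end{proof}

\begin{corollary}
Every skew left brace $B$ is the permutation group of a non-degenerate solution, which can be taken finite if $B$ is finite.
\end{corollary}
\begin{proof}
Use all the $\Theta$-orbits, with a single trivial subgroup for each.
\end{proof}

\section{Square-free solutions, involutive solutions and racks}\label{secSpecial}

The special classes of solutions below are treated in \cite{Bachiller}, and the involutive one first in \cite{BCJ}. In terms of $f$ and $h$, each of them is recognized at once. A solution is \emph{square-free} if $r(x,x)=(x,x)$ for all $x$, and \emph{involutive} if $r^2=\id$. It comes from a \emph{rack} if $f_x=\id$ for all $x$.

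\begin{proposition}
Let $(X,r)$ be the solution of Theorem~\ref{main}.
\begin{enumerate}[(i)]
\item It is square-free if and only if, for all $i,j$ and all $t\in G$, the subgroup $tK_{i,j}t^{-1}$ contains $(1,a)$ and $(a,a)$, where $a=\Theta_t(a_i)$.
\item It is involutive if and only if $(B,\star)$ is abelian and every $K_{i,j}$ contains $B\times\{1\}$.
\item It comes from a rack if and only if the two operations of $B$ coincide and every $K_{i,j}$ contains $\{1\}\times B$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) By \eqref{fh}, $r(x,x)=(x,x)$ means that $f_x$ and $h_x$ fix $x$. The stabilizer of $x=tK_{i,j}$ is $tK_{i,j}t^{-1}$.

(ii) By \eqref{fh}, $r=r^{-1}$ means that $f_x=h_x$ for all $x$, or equivalently that $f_a=h_a$ for all $a\in B$. Since $(a,1)$ acts as $h_af_a^{-1}$, this says that the normal subgroup $B\times\{1\}$ acts trivially, that is, lies in every $K_{i,j}$. In that case the generating set $\eta(X)$ is central in $(B,\star)$, by (a).

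(iii) The condition says that $\{1\}\times B$ acts trivially on $X$. If so, every $\lambda_a$ fixes the generating set $\eta(X)$, by (a), and the two operations coincide. When they coincide, $\{1\}\times B$ is normal in $G$, so it acts trivially exactly when it lies in every $K_{i,j}$.
\end{proof}

\end{document}
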